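# Commuting nilpotent triples: irreducibility up to size 10 and dimension up to size 12

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N(3,n)$ be the variety of triples of commuting nilpotent $n\times n$ matrices. It was known to be irreducible for $n\le 6$ and reducible for $n\ge 13$. We prove that in characteristic zero it is irreducible for $n\le 10$. For $n\le 12$ we prove that it has dimension $n^2+n-2$ and a unique component of that dimension. The latter statement fails for $n=13$.

## 1. Introduction

Let $k$ be an algebraically closed field. Let $C(d,n)$ be the variety of $d$-tuples of commuting $n\times n$ matrices, and $N(d,n)$ its subvariety of nilpotent tuples. We regard a tuple as a module of length $n$ over a polynomial ring. Both varieties have a *principal* irreducible component.

- $C^{\rm pr}(d,n)$ is the closure of the simultaneously diagonalizable tuples. It has dimension $n^2+(d-1)n$. Its points are called *smoothable*.
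- $N^{\rm pr}(d,n)$ is the closure of the nilpotent tuples whose first matrix is *regular*, that is, has one Jordan block. It has dimension $(n-1)(n+d-1)$ and lies in $C^{\rm pr}(d,n)$ [NŠ, §2].

### Known results

The variety $N(2,n)$ is irreducible for all $n$ [Ba1, Bs, Pr]. Ngo and Šivic [NŠ] proved that $N(d,n)$ is reducible for $d,n\ge4$, and that $N(3,n)$ is irreducible for $n\le6$, in every characteristic. O'Meara, Clark and Vinsonhaler [OCV, Theorem 7.10.5] proved that $N(3,n)$ is reducible for $n\ge13$. To my knowledge, the bounds $6$ and $13$ have not been improved.

More is known about two related varieties in characteristic zero. Šivic [Ši], extending work of Guralnick–Sethuraman, Holbrook–Omladič, Omladič and Han, proved that $C(3,n)$ is irreducible for $n\le10$. Jelisiejew and Keneshlou [JK] proved that the punctual Hilbert scheme of a smooth threefold is irreducible for $n\le11$. Their theorem concerns only those nilpotent triples that have a cyclic vector.

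### New results

**Theorem A.** *In characteristic zero, $N(3,n)$ is irreducible for all $n\le10$. The same holds in all but finitely many positive characteristics.*

**Theorem B.** *Let $\operatorname{char}k\ne2,3$ and $n\le12$.*

1. *Every non-principal component of $N(3,n)$ has dimension less than $n^2+n-2$. In particular, $\dim N(3,n)=n^2+n-2$.*
2. *$N(3,n)\cap C^{\rm pr}(3,n)=N^{\rm pr}(3,n)$. In particular, if $C(3,n)$ is irreducible, then so is $N(3,n)$.*

Part (1) fails for $n=13$; see the end of §5. Part (2) proves a conjecture of Guralnick and Ngo [GN, §3] for triples of size at most $12$.

**Corollary.** *Let $\operatorname{char}k=0$ and $r\ge1$. The Quot scheme of length-$n$ quotients of $\mathcal O^{\oplus r}$ supported at a fixed point of a smooth threefold is irreducible for $n\le10$. It has dimension $(r+1)n-2$ for $n\le12$.*

For arbitrary $r$, irreducibility was known for $n\le6$ [HG].

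We do not decide whether $N(3,11)$ and $N(3,12)$ are irreducible. By Theorem B and [NŠ, §2], in characteristic zero they are both irreducible if and only if $C(3,11)$ and $C(3,12)$ both are.

The proof compares a lower bound for dimensions (§2) with an upper bound (§§3–5). This strategy is classical for two variables [GL, Ba2]. The upper bound comes from a degeneration that removes a largest Jordan block.

For a $GL_n$-stable constructible set $X$ of tuples of $n\times n$ matrices, we write
$$\delta(X)=\dim X-n^2.$$
Thus $\delta(N^{\rm pr}(3,n))=n-2$.

## 2. The lower bound

The following is a version for modules of Gaffney's bound for punctual Hilbert schemes [Ga, Theorem 3.5]. It holds in every characteristic.

**Proposition 1.** *Let $M\in N(d,n)$ be smoothable. Then either $M$ is a direct sum of two nonzero smoothable modules, or $M$ lies on an irreducible subvariety of $N(d,n)$ of dimension at least $(n-1)(n+d-1)$.*

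*Proof.* Let $Y\subset C(d,n)\times(\mathbb A^d)^n$ be the closure of the set of $(\mathbf x;p_1,\dots,p_n)$ such that $\mathbf x$ is simultaneously diagonalizable with joint eigenvalues $p_1,\dots,p_n$. It is irreducible. For every polynomial $f$, the identity
$$\det(T-f(\mathbf x))=\prod_i(T-f(p_i))$$
holds on $Y$. Hence $Y\to C^{\rm pr}(d,n)$ is finite and surjective, and the $p_i$ always list the joint spectrum with multiplicities. Put $o=(M;0,\dots,0)\in Y$.

For $I\subset\{1,\dots,n\}$, let $Y^I$ be the open set on which $p_i\ne p_j$ whenever $i\in I$ and $j\notin I$. On $Y^I$, let $\pi_I$ be the spectral projection belonging to the points $p_i$, $i\in I$.

The entries of $\pi_I$ are regular functions. Indeed, locally we can choose a linear form $f$ separating the two groups of points. The polynomials $\prod_{i\in I}(T-f(p_i))$ and $\prod_{j\notin I}(T-f(p_j))$ then have invertible resultant. Bézout's identity expresses $\pi_I$ as a polynomial in $f(\mathbf x)$ with regular coefficients.

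The image and kernel of $\pi_I$ are therefore vector bundles carrying commuting operators. Their general fibres are diagonalizable, so all their fibres are smoothable.

Now let $Z\subset Y$ be an irreducible closed subvariety through $o$ on which the maps $p_i$ are not all equal. Put
$$I=\{i:p_i|_Z=p_1|_Z\},\qquad B=Z\setminus Y^I.$$
Then $B$ is a proper closed subset of $Z$.

Suppose that no codimension-one component of $B$ passes through $o$. Then $B$ has codimension at least two in a neighbourhood $U$ of $o$ in $Z$. So $\pi_I$ extends regularly to the normalization of $U$. The extension is an idempotent of rank $|I|$ commuting with $\mathbf x$. Evaluating it above $o$ splits $M$ into two nonzero summands. Both are limits of smoothable modules, so both are smoothable.

Assume that $M$ has no such splitting. Then every $Z$ as above contains an irreducible divisor through $o$ on which the number of distinct maps $p_i$ is smaller. Starting with $Y$, after at most $n-1$ steps we reach an irreducible subvariety through $o$ on which all the $p_i$ coincide. Subtracting their common value from $\mathbf x$ maps it to $N(d,n)$, with fibres of dimension at most $d$. The image contains $M$ and has dimension at least
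$$n^2+(d-1)n-(n-1)-d=(n-1)(n+d-1).\qquad\square$$

## 3. Removing a Jordan block

Let $(x,y,z)\in N(3,m)$ act on $M=k^m$, where $m\ge1$. Let $H(M)$ be the middle homology of the Koszul complex
$$M\longrightarrow M^2\longrightarrow M,\qquad w\mapsto(yw,zw),\quad (v,v')\mapsto yv'-zv.$$
Put
$$r=\dim M/(yM+zM),\qquad s=\dim(\ker y\cap\ker z),\qquad h=\dim H(M)=r+s.$$
Let $\nu\ge1$ be the least integer with $x^\nu H(M)=0$.

For a partition $\lambda$, let $X_\lambda$ be the set of commuting nilpotent triples in which $x$ has Jordan type $\lambda$. Let $X_\lambda^{h,\nu}$ be its subset with the given values of $h$ and $\nu$.

**Lemma 2.** *Let $\lambda$ have at least two parts, and let $\lambda'$ be obtained by deleting one largest part $\ell$. Then*
$$\delta(X_\lambda)\le \ell-2+\max_{h,\nu}\bigl(\delta(X_{\lambda'}^{h,\nu})+h-\nu\bigr).$$

*Proof.* Put $R=k[x]/(x^\ell)$. Fix $x$ and write the underlying $R$-module as $R\oplus M$, where $M$ has type $\lambda'$ and length $m$. Consider data
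$$p,p'\in R,\quad u,u'\in\operatorname{Hom}_R(M,R),\quad v,v'\in M,\quad Y,Z\in\operatorname{End}_R M.$$
For $\tau\in k$, put
$$y_\tau=\begin{pmatrix}p&\tau u\\ v&Y\end{pmatrix},\qquad z_\tau=\begin{pmatrix}p'&\tau u'\\ v'&Z\end{pmatrix}.$$
Let $W_\tau$ be the set of data for which $y_\tau,z_\tau$ are nilpotent and
$$u(v')=u'(v),\qquad u(Z-p')=u'(Y-p),$$
$$(Y-p)v'=(Z-p')v,\qquad [Y,Z]+\tau(vu'-v'u)=0.$$
For $\tau\ne0$ these equations say that $y_\tau$ and $z_\tau$ commute. Thus $W_\tau\cong W_1$, and $W_1$ is the fibre of $X_\lambda$ over $x$. The $W_\tau$ form a closed family of cones. Semicontinuity of fibre dimension gives $\dim W_1\le\dim W_0$.

On $W_0$, nilpotency means that $p,p'\in xR$ and that $Y,Z$ are nilpotent. Replace $Y,Z$ by $Y-p,Z-p'$. Then $W_0$ becomes the product of $\mathbb A^{2\ell-2}$ with the set of $(Y,Z,u,u',v,v')$ such that $Y,Z$ are commuting nilpotent endomorphisms and
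$$Yv'=Zv,\qquad uZ=u'Y,\qquad u(v')=u'(v).$$

Fix $Y,Z$, and let $H,r,s,h,\nu$ refer to $(x,Y,Z)$. The first equation says that $(v,v')$ is a Koszul cycle. The cycles form a space of dimension $m+r$ that maps onto $H$.

The second equation says that the $R$-linear map $\varphi(v,v')=u(v')-u'(v)$ kills the Koszul boundaries. Since $R$ is self-injective, these maps form a space of dimension $m+s$ that maps onto $\operatorname{Hom}_R(H,R)$.

The third equation is therefore pulled back from the condition $\varphi(\eta)=0$ on $H\times\operatorname{Hom}_R(H,R)$. If $R\eta$ has length $i$, it imposes $i$ independent conditions on $\varphi$. Such $\eta$ lie in $\ker(x^i|_H)$, which has codimension at least $\nu-i$. So the third equation has codimension at least $\nu$, and the fibre over $(Y,Z)$ has dimension at most $2m+h-\nu$.

The lemma follows from
$$\delta(X_\lambda)=\dim W_1-\dim\operatorname{End}_R(R\oplus M)$$
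and $\dim\operatorname{End}_R(R\oplus M)=\ell+2m+\dim\operatorname{End}_RM$. $\square$

## 4. Small modules in two variables

From now on, $\operatorname{char}k\ne2,3$. This section proves the estimate needed in Lemma 2.

**Proposition 3.** *Let $X\subset N(3,m)$ be a $GL_m$-stable constructible set on which $h$ and $\nu$ are constant.*

*(a) If $m\le8$, then $\delta(X)+h-\nu\le m-1$.*

*(b) If $m\le5$ and $x$ is nowhere regular on $X$, then $\delta(X)+h-\nu\le m-2$.*

### 4.1. Parameters and the action on homology

Put $S=k[y,z]$, $\mathfrak n=(y,z)$ and $P=ky\oplus kz$. In this section a *module* is a finite-length $S$-module killed by a power of $\mathfrak n$. Thus $r$ is its number of generators and $s$ is the dimension of its socle. We write $\operatorname{soc}^2M$ for the submodule killed by $\mathfrak n^2$, and $M^*$ for the linear dual. Duality exchanges $r$ and $s$.

A *family* is a $GL_m$-stable constructible set $F\subset N(2,m)$. Its *number of parameters* $\mu(F)$ is the least dimension of a constructible set meeting all its orbits. By Rosenlicht's theorem, this equals $\max_i(\delta(F_i)+i)$, where $F_i$ is the locus on which $\dim\operatorname{End}M=i$.

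Call $M$ *active* if some nilpotent endomorphism acts nontrivially on $H(M)$. This property is preserved by duality. A module with an active summand is active.

If $M$ has $j$ indecomposable summands, its nilpotent endomorphisms form an irreducible variety of codimension $j$ in $\operatorname{End}M$. This follows by reducing modulo the radical.

Suppose that the pairs $(y,z)$ occurring in $X$ lie in a family $F$ of such modules. Suppose also that these are either all active, in which case put $\epsilon=1$, or all inactive, in which case put $\epsilon=0$. Then $\delta(X)\le\mu(F)-j$. If $\epsilon=1$ and $\nu=1$, this inequality is strict, because $x$ is confined to a proper closed subset. Hence
$$\delta(X)+h-\nu\le \mu(F)-j+h-1-\epsilon. \tag{1}$$
If the summands vary in families $F^{(i)}$ with $\dim H=h_i$, then
$$\mu(F)-j+h\le\sum_{i=1}^j\bigl(\mu(F^{(i)})-1+h_i\bigr). \tag{2}$$

**Proposition 4.** *Let $F$ be a family of indecomposable modules of length $m\le8$, with $h$ constant. Then $\mu(F)\le m+2-h$. If $m\le6$, or if the modules are inactive, then $\mu(F)\le m+1-h$.*

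Proposition 3(a) follows from this by stratifying $X$ and applying (1) and (2). At most one summand has length at least $7$. If that summand needs the weaker bound, it is active, so $\epsilon=1$.

We need a criterion for being active. Put
$$a=\dim\mathfrak nM/\mathfrak n^2M,\qquad a^*=\dim\operatorname{soc}^2M/\operatorname{soc}M.$$
The number $a^*$ is the invariant $a$ of $M^*$. Let $L(M)\subset P$ be the smallest subspace such that
$$\ker\bigl(P\otimes M/\mathfrak nM\to\mathfrak nM/\mathfrak n^2M\bigr)\subset L(M)\otimes M/\mathfrak nM.$$
This kernel has dimension $2r-a$. Therefore:

**(L1)** $L(M)\ne0$ if and only if $a<2r$.

**(L2)** If $a\le r$ and $L(M)\ne P$, then $a=r$, the space $L(M)$ is a line $kw$, and $wM\subset\mathfrak n^2M$.

The same kernel is the image of $H(M)\to H(M/\mathfrak nM)$. So $L(M)$ is the sum of the images of $H(M)\to H(k)=P$ over all homomorphisms $M\to k$. Koszul duality identifies $H(M^*)$ with $H(M)^*$, and on $H(k)=P$ it is the wedge pairing. Hence:

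**(L3)** Some composite $M_1\to k\to M_2$ is nonzero on $H$ if and only if $L(M_1)\wedge L(M_2^*)\ne0$.

If $M\ne k$ is indecomposable, then $\operatorname{soc}M\subset\mathfrak nM$, so all composites $M\to k\to M$ are nilpotent. Such an $M$ is therefore active whenever $L(M)\wedge L(M^*)\ne0$.

### 4.2. Proofs of Propositions 4 and 3(b)

**Step 1: $r=1$ or $s=1$.** By duality, take $M=S/I$. The uniserial modules of length $m$ form an irreducible family with $m-1=m+1-h$ parameters. We claim that the other cyclic modules satisfy
$$\mu\le m-1-s=m-h. \tag{3}$$
We use induction with nested ideals, as in [EL]. The claim is vacuous for $m=1$.

The ideal $I$ has $s+1$ minimal generators. So its $\mathfrak n$-primary subideals of colength $m+1$ form a $\mathbb P^s$, and its overideals of colength $m-1$ form a $\mathbb P^{s-1}$.

Consider pairs $I'\subset I$ of colengths $m+1$ and $m$, with $S/I'$ not uniserial. Those with $S/I$ not uniserial have dimension at most $m-1$, by induction. Over each uniserial $S/I$ there are only finitely many such $I'$. So all these pairs have dimension at most $m-1$. The ideals $I'$ with socle dimension $s'$ therefore have dimension at most $m-1-(s'-1)$. This proves (3).

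In the remaining steps, unless stated otherwise, $M$ is indecomposable and $r,s\ge2$. Put
$$\Sigma=\operatorname{soc}M,\qquad t=\dim\mathfrak nM/\Sigma=m-h.$$
The two bounds in Proposition 4 are $t+2$ and $t+1$.

**Step 2: $t\le1$, and nodal modules.** We use the theorem of Gelfand and Ponomarev [GP, BR]: in each length, the indecomposable modules killed by $yz$ consist of finitely many isomorphism classes and finitely many one-parameter families. If $t=0$, it gives $\mu\le1$.

Call $M$ *nodal* if one of the following holds:

- $M$ is killed by a product of two independent linear forms;
- $\mathfrak nM$ is killed by an ideal $J$ such that $S/J$ is uniserial of length $3$.

In the second case, up to exchanging $y$ and $z$, the ideal $J$ contains some $w=z-\alpha y-\beta y^2$, and $M$ is a $k[y,w]/(yw)$-module. In both cases the coordinates cost two parameters. Thus **nodal indecomposables have at most three parameters**.

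Suppose that $t\in\{1,2\}$ and that $\mathfrak nM/\Sigma$ is uniserial. For a general basis $y,z$ of $P$ and a general $e\in M$, the elements $ye,\dots,y^te$ span this quotient. So $we\in\Sigma$ for some $w=z-\sum_{i=1}^t\alpha_iy^i$. It follows that $w$ kills $\mathfrak nM$.

If $t=1$, the line $kw$ costs one parameter, and $\mu\le2$. If $t=2$, the ideal $(w)+\mathfrak n^3$ shows that $M$ is nodal.

Steps 1 and 2 prove Proposition 4 for $m\le5$.

**Step 3: proof of Proposition 3(b).** We first show that an indecomposable module with $m\le5$ and $r,s\ge2$ is active. Here $a,a^*\le3$, so $L(M)$ and $L(M^*)$ are nonzero. If $M$ is inactive, they are the same line, say $kz$.

If $t=0$, then (L2), applied to $M$ or $M^*$, gives $zM=0$.

If $t=1$, then $r=s=2$ and $a,a^*\le2$. By (L2) and Nakayama's lemma, $\mathfrak nM=yM$, and $zM$ lies in the line $\mathfrak n^2M=y^2M$. Dually, $\ker y^2\subset\ker z$. So $z$ acts as a multiple of $y^2$.

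In both cases the Jordan decomposition for $y$ decomposes $M$, a contradiction.

Now consider arbitrary modules of length $m\le5$. The right side of (2) is at most $m$, so (1) gives $\delta(X)+h-\nu\le m-1$. We gain one in each of the following cases.

- If $M$ is active, then $\epsilon=1$.
- If $M$ is inactive and has a non-uniserial indecomposable summand, that summand has $r=1$ or $s=1$. Then (3) applies.
- Suppose that $M$ is inactive and is a sum of at least two uniserial modules. For a uniserial $U$, we have $L(U)=L(U^*)$. This space is $P$ if $U=k$, and otherwise it is the line killing $U/\mathfrak n^2U$. By (L3), the summands all have length at least two and determine the same line. This removes a parameter.
- If $M$ is uniserial, non-regularity of $x$ is a proper closed condition on its nilpotent endomorphisms.

These cases are exhaustive, so Proposition 3(b) follows.

**Step 4: if $m\le8$ and $t\ge1$, then $\mu\le m-3$.** Let $F$ be the family of all indecomposables of length $m$ with $r,s\ge2$ and $t\ge1$. Let $\widetilde F\subset N(3,m)$ be its preimage. Then $\delta(\widetilde F)=\mu(F)-1$.

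The set $\widetilde F$ is stable under $GL(P)$, and $\mathfrak n^2M\ne0$. So $y^2\ne0$ at a general point of each component. There, $y$ has a Jordan block of size at least three, and it has at least $r\ge2$ blocks.

If $y$ has at least three blocks, apply Lemma 2 and Proposition 3(b), exchanging the roles of $x$ and $y$. They give $\delta\le m-4$.

For two blocks we use [NŠ, §4]: the nilpotent triples in which $y$ has a given Jordan type with two parts form an irreducible variety with $\delta=m-3$, on which $\dim(\ker y\cap\ker z)=1$ is a nonempty open condition. Since $s\ge2$, we again get $\delta\le m-4$.

This proves the claim and settles $h=4$. It remains to treat $t=2$ with $h\in\{5,6\}$, and $t=3$ with $h=5$.

**Step 5: $t=2$ and $h\in\{5,6\}$.** We divide the modules into families for which either $\mu\le3$, or $\mu\le4$ and the modules are active. By Step 2, we may assume that $M$ is not nodal and that $\mathfrak n^3M=0$. Then (L2) gives
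$$a\le r\ \Rightarrow\ L(M)=P,\qquad a^*\le s\ \Rightarrow\ L(M^*)=P. \tag{4}$$
Put $u=\dim M/\operatorname{soc}^2M$ and $u'=\dim\mathfrak n^2M$. Then
$$a=2+s-u',\qquad a^*=2+r-u.$$
By duality, assume that $u\le u'$.

The module $\overline M=M/\Sigma$ is killed by $\mathfrak n^2$ and has a two-dimensional radical. We apply Kronecker's classification of matrix pencils, describing a summand by the dimensions of its top and radical.

A summand of type $(2,1)$ is impossible, since commutativity would force a lift of its radical to lie in $\Sigma$. A summand of type $(3,2)$ gives $u=3$ and, by commutativity, $u'\le1$, so it is excluded. If there are two summands of type $(1,1)$, killed by linear forms $w_1,w_2$, then $w_1w_2M=0$. If moreover $w_1,w_2$ are proportional, then $w_1\mathfrak nM=0$. Either way $M$ is nodal.

So $\overline M$ has exactly one non-simple summand, of type $(1,2)$ or $(2,2)$.

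*Type $(1,2)$.* Here $u=1$. Lift the generator of this summand to $e\in M$. A quadratic form killing $e$ kills $M$. As $M$ is not nodal, the space of these forms is zero or is spanned by a square. Thus either $u'=3$ and $Se$ has no parameters, or $u'=2$ and $Se$ has one parameter.

The module $M$ is an extension of $k^{r-1}$ by $Se+\Sigma=Se\oplus k^{s-u'}$. The remaining generators are mapped into $\Sigma$ by $P$. So the extension is determined by an $(r-1)$-dimensional subspace of
$$\operatorname{Hom}(P,\Sigma)/Pe,$$
where $Pe$ is embedded by multiplication. This quotient has dimension $2s-2$, which excludes $(r,s)=(4,2)$.

If $s>u'$, scaling the summand $k^{s-u'}$ acts on the Grassmannian of these subspaces. A fixed point gives a decomposable module, so this action removes one parameter. We obtain:

| $(r,s)$ | Dimension of the Grassmannian | Bound for $\mu$ |
|---|---|---|
| $(3,2)$ | $0$ | $1$ |
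| $(2,3)$ | $3$ | $3$ |
| $(3,3)$ | $4$ | $4$ |
| $(2,4)$, with $u'=3$ | $5$ | $4$ |

In the third row, $a\le3$ and $a^*=4$. In the fourth, $a=a^*=3$. These modules are active by (4), (L1) and (L3).

In the omitted case $(r,s,u')=(2,4,2)$, let $e'$ be the second generator. Then $\Sigma=\mathfrak n^2e\oplus Pe'$, so $M=Se\oplus Se'$ is decomposable.

*Type $(2,2)$.* At the cost of one parameter for the line $kz$, choose generators $e_1,e_2$ with
$$ze_1=ye_2+c_1,\qquad ze_2=c_2,\qquad c_1,c_2\in\Sigma.$$
Here $y$ can be any linear form independent of $z$. The space $\mathfrak n^2M$ is spanned by $y^2e_1,y^2e_2$, so $u=u'=2$. By duality we may now assume $r\le s$.

If $(r,s)=(2,3)$, then $a=3$ and $a^*=2$. So $M$ is active, and Step 4 gives $\mu\le4$.

If $(r,s)=(2,4)$, write $\overline M=S^2/K$. Then $\dim K/\mathfrak nK=\dim H(\overline M)=4$, so $M\cong S^2/\mathfrak nK$. Hence $\mu\le1$.

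If $(r,s)=(3,3)$, then $a=a^*=3$, so $M$ is active. We show that it has at most three parameters once $z$ is fixed. Let $e_3$ be a third generator with $Pe_3\subset\Sigma$.

First suppose that $Pe_3\subset\mathfrak n^2M$. Adjust $e_3$ by a combination of $ye_1,ye_2$ so that $ye_3=0$. The nonzero vector $ze_3\in\mathfrak n^2M$ then contributes one parameter, after scaling $e_3$. At least one of $c_1,c_2$ lies outside $\mathfrak n^2M$.

- If $c_2\in\mathfrak n^2M$, use $c_1$ as the third basis vector of $\Sigma$. Then $c_2$ contributes two parameters.
- Otherwise, use $c_2$ as that basis vector. The substitution $e_1\mapsto e_1+\gamma ye_1$ changes $c_1$ by $\gamma y^2e_2$, so $c_1$ contributes at most two parameters.

Now suppose that $Pe_3\not\subset\mathfrak n^2M$. Replacing $y$ by $y+z$ if necessary, assume $ye_3\notin\mathfrak n^2M$. Then $y$ has type $(3,3,2)$ and induces an isomorphism $\overline M\to\mathfrak nM$. Define $w=y^{-1}z\in\operatorname{End}_{k[y]}\overline M$.

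The map $\operatorname{End}_{k[y]}M\to\operatorname{End}_{k[y]}\overline M$ is surjective, as one checks block by block, and its kernel has square zero. An endomorphism commutes with $z$ exactly when its image commutes with $w$. Thus $M$ is determined by the $k[y,w]$-module $\overline M$, which is indecomposable of length five.

Since $ze_2\in\Sigma$, the operator $w$ has eigenvalue zero on $\overline M/\ker y$. By indecomposability it is nilpotent. Also, $y$ is not regular on $\overline M$. Steps 1 and 2 now give at most three parameters.

**Step 6: $t=3$ and $h=5$.** By duality, $r=2$ and $s=3$. Step 4 gives $\mu\le5$, so we must prove $\mu\le4$ for inactive modules.

The module $M/\Sigma$ has length five and two generators. Either its socle lies in its three-dimensional radical, or it is the sum of $k$ and a cyclic module of length four. In both cases $a^*\le3$. If $M$ is inactive, (L2) and (L3) leave two possibilities: either $a^*=3$ and some nonzero linear form kills $\operatorname{soc}^2M$, or $L(M)=0$.

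*Case (i): $a^*=3$ and $z$ kills $\operatorname{soc}^2M$.* Then $y:\operatorname{soc}^2M/\Sigma\to\Sigma$ is an isomorphism. The module $zM$ is a quotient of $M/\operatorname{soc}^2M$, which has length two. If a linear form independent of $z$ kills $zM$, then $M$ is nodal. Otherwise,
$$zM\cong M/\operatorname{soc}^2M\cong S/(z,y^2).$$
Lift a generator of this quotient to $e\in M$. Both $ze$ and $y^2e$ have nonzero classes in $\operatorname{soc}^2M/\Sigma$.

If these classes are proportional, some $z-\beta y^2$ kills $\mathfrak nM$. Since $\mathfrak n^4M=0$, the module is nodal. If they are independent, complete them to a basis by $e'$. Then $Se$ has basis $e,ye,y^2e,y^3e,ze,yze$, and $M=Se\oplus Se'$, a contradiction. So $\mu\le3$ in case (i).

*Case (ii): $L(M)=0$.* Then $M=S^2/K$ with $K\subset\mathfrak n^2S^2$, and $\mathfrak n^2M$ has length two.

Suppose that $\mathfrak n^3M=0$. The isomorphism classes are then $PGL_2$-orbits on the eight-dimensional Grassmannian of two-dimensional quotients of $\mathfrak n^2S^2/\mathfrak n^3S^2$. The example $(S/(y^2,z^2))^2$ shows that $s\ge3$ is a proper closed condition. So the points with trivial stabilizer contribute at most $7-3=4$ parameters.

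For any other indecomposable, $\operatorname{End}M$ induces a nonzero nilpotent operator on $M/\mathfrak nM$. After conjugation, the corresponding plane in the dual space $k^6$ is stable under a fixed square-zero operator $T$ of rank three. Such planes lie in $\ker T$ or have the form $\langle v,Tv\rangle$. They have at most four parameters.

Finally, suppose that $\mathfrak n^3M\ne0$. Then $\mathfrak n^2M\cong S/(z,y^2)$, where the line $kz$ costs one parameter. Since $y$ kills $z\mathfrak nM$, we have $z\mathfrak nM\subset\mathfrak n^3M$. Choose generators such that $y^2e_1$ generates $\mathfrak n^2M$ and $y^2e_2=0$. The module is determined by the four elements
$$yze_1,\ z^2e_1,\ yze_2,\ z^2e_2\ \in\ ky^3e_1.$$
The last two are not both zero, since $M$ is indecomposable. Scaling $e_2$ removes a parameter, and $\mu\le1+4-1=4$.

This completes the proofs of Propositions 4 and 3. $\square$

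## 5. Cube-zero triples of size twelve

Write $\mathfrak m=(x,y,z)$.

**Proposition 5.** *The set of $M\in N(3,12)$ with $\mathfrak m^3M=0$ has $\delta\le9$.*

For a triple $\theta=(\theta_1,\theta_2,\theta_3)$ of $p\times q$ matrices, let $\rho(\theta)$ be the rank of the linear system
$$\xi_i\theta_l=\xi_l\theta_i\qquad(1\le i<l\le3)$$
in row vectors $\xi_1,\xi_2,\xi_3\in k^p$. This is the rank of Strassen's matrix [St], and it is $GL_3$-invariant.

Suppose that $\theta_1$ has the maximal rank $j$ in the span of the triple. Then $\theta_2,\theta_3$ map $\ker\theta_1$ into $\operatorname{im}\theta_1$. In suitable bases,
$$\theta_1=\begin{pmatrix}I_j&0\\0&0\end{pmatrix},\qquad \theta_i=\begin{pmatrix}P_i&Q_i\\R_i&0\end{pmatrix}\quad(i=2,3).$$
Put $\alpha=\operatorname{rk}(Q_2\ Q_3)$ and $\beta=\operatorname{rk}\binom{R_2}{R_3}$. Both are at most $j$. Write $\xi_i=(\xi_i',\xi_i'')$ accordingly.

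The equations involving $\theta_1$ determine $\xi_2',\xi_3'$ and impose $\xi_1'(Q_2\ Q_3)=0$. The remaining equation determines $\xi_2''R_3-\xi_3''R_2$. Hence
$$\rho(\theta)\ge2j+\alpha+\beta. \tag{5}$$
If $p=j$, the remaining equation includes $\xi_1[P_2,P_3]=0$. If $p=q=j$, then
$$\rho(\theta)=2j+\operatorname{rk}[P_2,P_3]. \tag{6}$$

*Proof of Proposition 5.* Choose a filtration $M=F_0\supset F_1\supset F_2\supset F_3=0$ with $\mathfrak mF_i\subset F_{i+1}$ and with $\dim F_1/F_2$ maximal. Let $a,b,c$ be the dimensions of the successive quotients. By duality, assume $a\le c$.

The three operators induce $b\times a$ matrices $A_i$ and $c\times b$ matrices $B_i$. Commutativity is equivalent to $B_iA_l=B_lA_i$. Let $\mathcal R$ be the variety of solutions of these equations. The corner blocks are arbitrary, so the triples admitting a filtration of this type satisfy
$$\delta\le\dim\mathcal R+3ac-(a^2+b^2+c^2+ab+bc+ac).$$

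For fixed $A$, the equations on $B$ are given by a linear map $k^{3bc}\to k^{3ac}$. Under the trace pairing, the dual of its cokernel is the space of triples $\theta$ of $a\times c$ matrices with $A_i\theta_l=A_l\theta_i$. For fixed $\theta$, the solutions $A$ of these equations form a space of dimension $b(3a-\rho(\theta))$.

Let $\Theta_\rho$ be the set of $\theta$ with $\rho(\theta)=\rho$. Counting the pairs $(A,\theta)$ in both ways gives
$$\dim\mathcal R=3ab+3bc-3ac+\max_\rho(\dim\Theta_\rho-b\rho).$$
Consequently,
$$\delta\le D(a,b,c)+\max_\rho(\dim\Theta_\rho-b\rho), \tag{7}$$
where $D(a,b,c)=2ab+2bc-ac-a^2-b^2-c^2$.

Each component of $\Theta_\rho$ is $GL_3$-stable, so the normal form above applies at its general point. Put $(a',b',c')=(a-j,b-j,c-j)$, where $b'$ may be negative. The component has dimension at most
$$j(a+c-j)+2j^2+\alpha(j+2c'-\alpha)+\beta(j+2a'-\beta).$$
By (5), its contribution to the right side of (7) is at most $j^2+G$, where $G$ is the integer
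$$G=D(a',b',c')+\alpha(2c'-b'-\alpha)+\beta(2a'-b'-\beta).$$

*The case $j\le2$.* Put $n'=a'+b'+c'=12-3j$, $\ \omega=\alpha+\beta$, $\ v=b'-7n'/15$ and $\tau=c'-a'$. Then
$$G=\frac{n'^2+n'\omega}{15}-\frac{15}{4}v^2-2\omega v-\frac{\tau^2}{4}+(\alpha-\beta)\tau-\alpha^2-\beta^2.$$
Maximizing over $v$ and $\tau$ gives
$$G\le\frac{n'^2+n'\omega+4\omega^2}{15}-2\alpha\beta.$$
Since $0\le\alpha,\beta\le j$, we get $G\le9,7,4$ for $j=0,1,2$, respectively. In each case $j^2+G\le9$.

*The case $j=3$.* Maximizing over $\alpha$ and $\beta$ instead gives
$$G\le b'(a'+c')-a'c'-\tfrac12b'^2=3b'-\tfrac32b'^2-a'c'.$$
So $G\le0$ unless $(a',b',c')=(0,1,2)$. In that case $\beta=0$ and $G=-1+\alpha(3-\alpha)$. This is positive only for $\alpha\in\{1,2\}$, where it equals $1$.

For these values, $a=j$ and the left kernel of $(Q_2\ Q_3)$ is nonzero. Equality in (5) forces this kernel to annihilate $[P_2,P_3]$, a proper closed condition on $(P_2,P_3)$. So either (5) or the dimension estimate is strict. The contribution is again at most $9$.

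*The case $j\ge4$.* Here $4\le a\le c$. By maximality of $b$, the $A_i$ have no common kernel and the $B_i$ are jointly surjective; otherwise we could enlarge $F_1$ or shrink $F_2$.

Apply the normal form to $A$. Since $a\ge4$ and there is no common kernel, the maximal rank in its span is at least two. If it equals two, the corresponding $\alpha$ is positive. Thus (5) gives $\rho(A)\ge5$.

The $c$ rows of $(B_1\ B_2\ B_3)$ are independent solutions of the system defining $\rho(A)$. Hence $c\le3b-5$. Together with $4\le a\le c$ and $a+b+c=12$, this forces $a=b=c=j=4$.

Put $\gamma=\operatorname{rk}[P_2,P_3]$, and let $d_\gamma$ be the dimension of the set of pairs of $4\times4$ matrices with commutator of rank $\gamma$. By (6), the contribution to (7) is at most $d_\gamma-16-4\gamma$.

We have $d_0=20$ by [MT]. Pairs with a rank-one commutator are simultaneously triangularizable [La], so $d_1\le6+20=26$. Always $d_\gamma\le32$. The contribution is therefore at most $8$. $\square$

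**Sharpness.** We have $D(3,6,4)=11$. Modules with Hilbert function $(3,6,4)$ exist: take a sum of cyclic modules with Hilbert functions $(1,2,1)$, $(1,2,1)$ and $(1,2,2)$. Near such a point of $\mathcal R$, the filtration is the $\mathfrak m$-adic one, so it is determined by the triple. Since $\mathcal R$ is defined by $3ac$ equations, we obtain a family of cube-zero triples of size $13$ with $\delta\ge11=13-2$. It cannot lie in the principal component, so Theorem B(1) fails for $n=13$. This is the kind of dimension count used in [OCV].

## 6. Proofs of the main results

*Proof of Theorem B(1).* Let $Z$ be a non-principal component of $N(3,n)$, with $n\le12$. Then $x$ is nowhere regular on $Z$. Let $\ell$ be the size of its largest Jordan block at a general point. We show that $\delta(Z)\le n-3$.

If $n-\ell\le8$, Lemma 2 and Proposition 3(a) give
$$\delta(Z)\le(\ell-2)+(n-\ell-1)=n-3.$$

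Otherwise $n\ge10$ and $\ell\le3$, with $\ell=3$ only if $n=12$. The component $Z$ is $GL_3$-stable, so the $\ell$-th power of every linear combination of $x,y,z$ vanishes on $Z$. Since $\operatorname{char}k\ne2,3$, polarization gives $\mathfrak m^\ell M=0$.

If $\ell=3$, apply Proposition 5. If $\ell\le2$, put $b=\dim\mathfrak mM$ at a general point and $a=n-b$. Then
$$\delta(Z)\le3ab-(a^2+ab+b^2)=-(a-b)^2\le n-3.\qquad\square$$

*Proof of Theorem B(2).* We first check that a direct sum of two points of principal nilpotent components is principal. By taking closures, we may assume that $x$ is regular on both summands.

After subtracting polynomials in $x$, the operators $y,z$ take the form $0\oplus f(x)$ and $0\oplus g(x)$. On the second summand, one of $f(x),g(x)$ divides the other. So, up to exchanging $y$ and $z$, the original triple is $(x,y,q(x,y))$ for a polynomial $q$ without constant term. Since $N(2,n)$ is irreducible [Pr], this triple is a limit of triples with $x$ regular.

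Now use induction on $n\le12$. Let $M\in N(3,n)$ be smoothable, and apply Proposition 1. If $M$ is a sum of two nonzero smoothable modules, both are principal by induction, and so is $M$. Otherwise $M$ lies on a component of $N(3,n)$ of dimension at least $n^2+n-2$. By part (1), this is the principal component. $\square$

*Proof of Theorem A.* In characteristic zero, $C(3,n)$ is irreducible for $n\le10$ [Ši]. Theorem B(2) then gives $N(3,n)=N^{\rm pr}(3,n)$. These varieties are defined over $\mathbb Z$, and geometric irreducibility of the generic fibre extends to all but finitely many primes. $\square$

*Proof of the Corollary.* The punctual Quot scheme depends only on the completed local ring, so we may work at the origin of $\mathbb A^3$. Consider the open subset of $N(3,n)\times(k^n)^r$ on which the $r$ vectors generate the module. It is a principal $GL_n$-bundle over the reduced punctual Quot scheme [JŠ, Proposition 3.7], and it meets $N^{\rm pr}(3,n)\times(k^n)^r$. Both assertions now follow from Theorems A and B. $\square$
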